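\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defe}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{On subsets of metric spaces which embed isometrically in $l_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every metric space on $n$ points has a subset of size $\Omega(\log\log n)$ which embeds
isometrically in $l_1$, and that every infinite metric space has an infinite subset which embeds
isometrically in $L_1$.
\end{abstract}

For $1\le p\le\infty$ let $R_p(n)$ be the largest $k$ such that every metric space $(X,\rho)$ on $n$ points
has a $k$-point subset isometric to a subset of $l_p$. Since $l_\infty$ contains all finite metric spaces,
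$R_\infty(n)=n$. Bartal, Linial, Mendel and Naor \cite{BLMN} proved that there is no Ramsey phenomenon
for $1<p<\infty$: in this range $R_p(n)=3$ for all $n\ge3$. They left the case $p=1$ as an open problem.
Their paper gives $4\le R_1(n)=O(\log n)$, where the lower bound holds because all four-point spaces embed
in $l_1$. To our knowledge neither bound has been improved, and it has remained unknown whether $R_1(n)$
is bounded. Approximate versions are understood much better. If a fixed distortion strictly between $1$ and $2$
is allowed, the answer is of order $\log n$ by the results of Bourgain, Figiel and Milman \cite{BFM} and of
\cite{BLMN}. Funano \cite{F} showed that every infinite metric space has an infinite subset which embeds
in an ultrametric space with distortion $1+\eps$.

We prove that $l_1$, alone among the spaces $l_p$ with $p<\infty$, admits an isometric Ramsey theorem.

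\begin{Th}\label{finite}
$\lim R_1(n)=+\infty$. More precisely, for large $n$
$$
\frac1{16}\log_2\log_2 n\le R_1(n)\le (4+o(1))\frac{\ln n}{\ln\ln n}.
$$
\end{Th}

Thus $R_1(n)$ is unbounded but grows more slowly than its approximate analogues. We do not find its exact
order of growth. For infinite spaces the answer is complete.

\begin{Th}\label{infinite}
Every infinite metric space has an infinite subset which embeds isometrically in $L_1[0,1]$.
This is false with $l_1$ in place of $L_1[0,1]$.
\end{Th}

Our starting point is the method by which Petrov, Stolyarov and Zatitskiy \cite{PSZ} embedded $n$-point
spaces in $l_\infty^{n-c}$. They order the points, colour each quadruple by comparing its sums of opposite
distances, and treat each kind of monochromatic space by an explicit construction. We compare two of the
three sums and construct decompositions into cuts. These also require control of the scales, which comes
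from the alternative between almost equilateral and lacunary subsets used in \cite{BFM,BLMN2}.

The \textsl{cut} $\delta_S$ of a set $S$ is the function on pairs of points which equals $1$ if $S$
separates the pair (contains exactly one of the two points) and $0$ otherwise. Call a symmetric function on
the pairs of a finite set \textsl{embeddable} if it is a linear combination of cuts with nonnegative weights.
A finite metric space embeds isometrically in $l_1$ if and only if its metric is embeddable
\cite[Proposition 4.2.2]{DL}; we then call the space embeddable too.

When a sequence $x_1,x_2,\dots$ of distinct points is fixed, we often write $i$ for $x_i$. Put
$$
T(x,y,z)=\tfrac12\bigl(\rho(x,y)+\rho(y,z)-\rho(x,z)\bigr).
$$
Then $0\le T(x,y,z)\le\rho(y,z)$, and
\begin{equation}\label{four}
\begin{split}
T(a,b,d)-T(a,b,c)&=T(a,c,d)-T(b,c,d)\\
&=\tfrac12\bigl(\rho(a,c)+\rho(b,d)-\rho(a,d)-\rho(b,c)\bigr).
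\end{split}
\end{equation}
A sequence is \textsl{monochromatic} if this quantity is nonnegative for all $a<b<c<d$, or nonpositive for
all $a<b<c<d$. The following weaker property is enough for us, and is cheaper to obtain.

\begin{defe}
Let $A$ be a set of indices containing $1$; its elements are called anchors. For $j\ge2$ let $a(j)$ be the
largest anchor less than $j$. A sequence is \textsl{anchored} if $A$ can be chosen so that, for each $j\ge 2$,
the function $l\mapsto T(a(j),j,l)$, $l>j$, is nondecreasing when $j\in A$ and nonincreasing when $j\notin A$.
\end{defe}

By (\ref{four}) a monochromatic sequence is anchored: in one colour let all indices be anchors, and in the
other take $A=\{1\}$.

The main construction deals with anchored sequences which are close to a line. When all indices are anchors,
it reduces to the known decomposition of Kalmanson metrics into circular cuts \cite{CF,CFT}.

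\begin{lem}\label{line}
An anchored sequence $x_1,\dots,x_k$ is embeddable provided that, for $1\le h<k$,
\begin{equation}\label{gap}
\rho(1,h+1)-\rho(1,h)\ge\sum_{j<h}T(j,h,h+1)+\max_{i<h+1<l}T(i,h+1,l).
\end{equation}
Here an empty maximum is zero.
\end{lem}

\begin{proof}
We write $[a,b]$ for $\{a,a+1,\dots,b\}$. For $2\le j<k$ put $F_j(l)=T(a(j),j,l)$ if $j<l\le k$, and
$F_j(j)=F_j(k+1)=0$. Assign to each such $j$ the following weighted sets:
$$
\begin{array}{llll}
\text{if } j\in A: & [j,h], & j\le h<k, & \text{with weight } F_j(h+1)-F_j(h);\\[2pt]
\text{if } j\notin A: & [1,h]\setminus\{j\}, & j<h\le k, & \text{with weight } F_j(h)-F_j(h+1).
\end{array}
$$
Call them sets of the first and of the second kind. All the weights are nonnegative. Let $\sigma$ be the
corresponding combination of cuts. We shall show that $\rho'=\rho-\sigma$ is embeddable.

Fix $2\le j<l\le k$ and put $a=a(j)$. The number $\frac12(\sigma(a,j)+\sigma(j,l)-\sigma(a,l))$ is the total
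weight of the sets which separate $j$ from both $a$ and $l$. A set $[b,h]$ of the first kind does so exactly
when $a<b\le j\le h<l$. As $b$ is an anchor, this forces $b=j$. Next consider a set $S=[1,h]\setminus\{b\}$ of
the second kind. Here $b\ne a$, because $a$ is an anchor and $b$ is not. If $b\ne j$, then either $j\le h$ and
$S$ contains both $a$ and $j$, or $j>h$ and $S$ contains neither $j$ nor $l$; so $S$ does not count. If $b=j$,
then $S$ counts exactly when $h\ge l$. Thus only the sets assigned to $j$ contribute, and for either kind
their weights telescope to $F_j(l)=T(a,j,l)$. Consequently
$$
\rho'(j,l)=\rho'(a,l)-\rho'(a,j).
$$
Put $\phi(j)=\rho'(1,j)$, so that $\phi(1)=0$. Induction on $j$ gives $\rho'(j,l)=\phi(l)-\phi(j)$ for all $j<l$,
that is,
$$
\rho'=\sum_{h<k}\bigl(\phi(h+1)-\phi(h)\bigr)\delta_{[1,h]}.
$$

It remains to check that $\sigma(1,h+1)-\sigma(1,h)$ does not exceed the right side of (\ref{gap}). This
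difference is at most the total weight of the sets which separate $1$ from $h+1$ but not from $h$. Sets of
the first kind omit $1$, so such a set must begin at $h+1$. Sets of the second kind contain $1$, so such a set
either is assigned to $h+1$ or equals $[1,h]\setminus\{j\}$ with $j<h$. The sets assigned to $h+1$, if there
are any, have total weight $F_{h+1}(k)$ or $F_{h+1}(h+2)$, which is bounded by the maximum in (\ref{gap}).
By (\ref{four}), the weight of $[1,h]\setminus\{j\}$ is
$$
F_j(h)-F_j(h+1)=T(j,h,h+1)-T(a(j),h,h+1)\le T(j,h,h+1).
$$
Adding these bounds finishes the proof.
\end{proof}

Almost equilateral spaces are handled by a standard perturbation of the uniform random cut.

\begin{lem}\label{equi}
A function of the form $s_i+s_j+e_{ij}$, $1\le i<j\le k$, is embeddable if $E=\sum_{i<j}|e_{ij}|$ is at most
$2\min_i s_i$.
\end{lem}

\begin{proof}
For $\xi\in\{-1,1\}^k$ give the set $\{i:\xi_i=1\}$ the nonnegative weight
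$2^{1-k}(E-\sum_{a<b}e_{ab}\xi_a\xi_b)$. Its cut equals $(1-\xi_i\xi_j)/2$ on the pair $i,j$. The functions
$1$ and $\xi_a\xi_b$, $a<b$, are orthonormal on the cube, so the weighted sum of these cuts is $E+e_{ij}$.
Now add the sets $\{i\}$ with weights $s_i-E/2$.
\end{proof}

We turn to sequences with well separated scales.

\begin{defe}
A sequence is \textsl{$\eta$-lacunary} if, for every term $x_j$ other than the last, the set $Z$ of all later
terms satisfies $\diam Z\le\eta\dist(x_j,Z)$.
\end{defe}

The shape of such a sequence is described by the ratios
$$
\alpha(x,y,z)=\frac{T(x,y,z)}{\rho(y,z)}=\frac12\left(1-\frac{\rho(x,z)-\rho(x,y)}{\rho(y,z)}\right)\in[0,1].
$$

\begin{lem}\label{lac}
Let $0<\eta\le1/4$, and let $\eps_1,\dots,\eps_k$ be positive numbers with sum at most $1/4$.
An $\eta$-lacunary sequence $x_1,\dots,x_k$ is embeddable in each of the following cases:
\begin{enumerate}
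\item[1)] it is anchored and $\alpha(i,j,l)\le\eps_i$ for all $i<j<l$;
\item[2)] $\alpha(i,j,l)\ge1-\eps_i$ for all $i<j<l$;
\item[3)] $2\eta\le\alpha(i,j,l)\le1-2\eta$ for all $i<j<l$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Case 1.} Fix $h<k$ and put $r=\rho(h,h+1)$. The left side of (\ref{gap}) equals
$r-2T(1,h,h+1)\ge r/2$. The sum on the right is at most $r/4$, and
$T(i,h+1,l)\le\rho(h+1,l)\le\eta r\le r/4$. So Lemma \ref{line} applies.

For the other two cases we take $x_k$ as a base point and put
\begin{equation}\label{gram}
t_j=\rho(j,k),\qquad \gamma_{ij}=\tfrac12\bigl(t_i+t_j-\rho(i,j)\bigr).
\end{equation}
Then $\gamma_{jj}=t_j$, $\gamma_{ik}=t_k=0$, and $\gamma_{ij}=(1-\alpha(i,j,k))t_j$ for $i<j<k$.
In particular $0\le\gamma_{ij}\le t_j$ for $i<j$. Lacunarity gives $t_{j+1}\le\eta t_j$, so the sum
$\tau_j=\sum_{l>j}t_l$ is at most $2\eta t_j$. Since $\rho(i,j)=\gamma_{ii}+\gamma_{jj}-2\gamma_{ij}$, we have
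$\rho=\sum\lambda_S\delta_S$ as soon as
\begin{equation}\label{cov}
\sum_{S\ni i,j}\lambda_S=\gamma_{ij}\qquad\text{for all } i\le j.
\end{equation}
So we look for a nonnegative solution of (\ref{cov}).

\textbf{Case 2.} Give each pair $\{i,j\}$ the weight $\gamma_{ij}$, and each singleton $\{j\}$ the weight
$$
t_j-\sum_{i<j}\gamma_{ij}-\sum_{l>j}\gamma_{jl}\ge t_j-t_j/4-\tau_j\ge0 .
$$

\textbf{Case 3.} Here $\tau_j\le\gamma_{ij}\le t_j-\tau_j$ for $i<j$. For $j=k,k-1,\dots,1$ in turn we define
the weights of the sets with largest element $j$, in such a way that they add up to at most $t_j$. Suppose this
has been done for all indices above $j$. For $i\le j$ let $c_i$ be $\gamma_{ij}$ minus the weight already given
to sets containing both $i$ and $j$. The subtracted amount is at most $\tau_j$, whence
$$
0\le c_i\le t_j-\tau_j\le c_j\le t_j\qquad(i<j),
$$
and $0\le c_j\le t_j$ also for $j=1$. For $0<\theta<c_j$ the set $S_\theta=\{i\le j: c_i>\theta\}$ has largest
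element $j$. Let the weight of a set $S$ with largest element $j$ be the length of
$\{\theta\in(0,c_j):S_\theta=S\}$. These weights add up to $c_j$, and those of the sets containing $i$ add up
to $c_i$. Thus (\ref{cov}) holds for this $j$, and the subsequent steps use only sets which omit $j$.
\end{proof}

The next lemma produces one step of a lacunary sequence.

\begin{lem}\label{step}
For $k\ge2$ there is $Q=Q(k)\ge1$, with $\log Q\le k^{O(1)}$, which has the following property. If a finite
metric space $Y$ with $|Y|\ge2$ has no embeddable $k$-point subset, then there are $x\in Y$ and
$Z\subset Y\setminus\{x\}$ such that $|Z|\ge|Y|/Q$ and $\diam Z\le\dist(x,Z)/(8k)$.
\end{lem}

\begin{proof}
Let $D=\diam Y$ and $r=D/(48k)$. Take a maximal subset $N\subset Y$ with all distances at least $r$. The interval
from $r$ to $D$ is covered by $b=\lceil\ln(48k)/\ln(1+k^{-2})\rceil$ intervals of the form $[u,(1+k^{-2})u]$.
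Colour each pair in $N$ by one of these intervals containing its distance. If $k$ points spanned a single
colour, they would be embeddable by Lemma \ref{equi} with $s_i=u/2$. Hence the usual bound for multicolour
Ramsey numbers gives $|N|<Q:=b^{bk}$.

The balls of radius $r$ about the points of $N$ cover $Y$. So one of them, $Z$, has at least $|Y|/Q$ points,
and $\diam Z\le D/(24k)$. Of two points at distance $D$, at least one lies at distance at least
$(D-\diam Z)/2\ge D/3$ from $Z$. Take it for $x$.
\end{proof}

We can now prove Theorem \ref{finite}. For the lower bound we choose points one at a time from a shrinking
reservoir, as in the Erd\H os--Rado proof of Ramsey's theorem \cite{ER}. An anchored sequence needs just one
monotonicity condition for each point, and this is why the loss is only doubly exponential.

\medskip
\textbf{The lower bound.}

Let $k\ge2$ and $n\ge(4Q)^{6^{6k}}$. Suppose that a space $X$ on $n$ points has no embeddable $k$-point subset.
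Fix any linear order on $X$ and put $\eps=1/(4k)$, $Y_0=X$. For $m=1,\dots,6k$ we choose a point
$x_m\in Y_{m-1}$, a set $Y_m\subset Y_{m-1}\setminus\{x_m\}$, and one of six colours for $x_m$.
Apply Lemma \ref{step} to $Y_{m-1}$ to get $x_m$ and $Z$, and shrink $Z$ three times.

First, keep at least half of $Z$, all on one side of $x_m$ in the fixed order. Order the new $Z$ away
from $x_m$: by the fixed order if $Z$ lies above $x_m$, and by its reverse otherwise.

Second, for $y$ preceding $z$ in $Z$ say that the pair has type 1 if $\alpha(x_m,y,z)\le\eps$, type 2 if
$\alpha(x_m,y,z)\ge1-\eps$, and type 3 otherwise. With $f=\rho(x_m,\cdot)$, the first two conditions read
$$
f(z)-f(y)\ge(1-2\eps)\rho(y,z)\quad\text{and}\quad f(y)-f(z)\ge(1-2\eps)\rho(y,z).
$$
Each is transitive by the triangle inequality. Label every point of $Z$ by the sizes of the longest chains
of types 1 and 2 which end at it. Two points with equal labels form a pair of type 3. If all chains have fewer
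than $|Z|^{1/3}$ points, there are fewer than $|Z|^{2/3}$ labels. So in any case we can keep at least
$|Z|^{1/3}$ points all of whose pairs have the same type. The colour of $x_m$ consists of this type
(chosen arbitrarily if only one point is left) and the side selected above.

Third, if $x_m$ is the first point of its colour, declare it an anchor and leave $Z$ as it is. Otherwise let $a$
be the latest anchor of this colour. By the Erd\H os--Szekeres theorem \cite{ES} we can keep at least $|Z|^{1/2}$
points on which $T(a,x_m,\cdot)$ is monotone in the order of $Z$. Declare $x_m$ an anchor if and only if this
function is nondecreasing there.

Let $Y_m$ be what remains of $Z$. Then $|Y_m|\ge(|Y_{m-1}|/(2Q))^{1/6}$, and so
$$
2Q|Y_m|\ge(2Q|Y_{m-1}|)^{1/6}\ge\dots\ge n^{6^{-m}}\ge4Q .
$$
Thus $|Y_m|\ge2$ throughout, and all $6k$ steps can be made.

Some colour occurs at least $k$ times. Consider the first $k$ points of this colour, in the order in which they
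were chosen. All terms which follow $x_m$ lie in $Y_m$, so this sequence is $\eta$-lacunary with
$\eta=1/(8k)=\eps/2$. The same side was selected for all its terms, so the terms following $x_m$ appear in
the very order which was put on $Z$ at step $m$. Hence the sequence is anchored, and it satisfies the condition
of Lemma \ref{lac} whose number is the common type, with all $\eps_i=\eps$. It is therefore embeddable,
contrary to our assumption.

We have shown that $R_1(n)\ge k$ whenever
$$
\log_2\log_2n\ge 6k\log_26+\log_2\log_2(4Q).
$$
The last term is $O(\log k)$, and $6\log_26<16$. So $k=\lceil\frac1{16}\log_2\log_2n\rceil$ is allowed for large $n$.

\medskip
\textbf{The upper bound.}

Here we use the fact that positive semidefinite matrices occupy little volume; see \cite{ADD} for comparisons
of this kind. Choose the distances between $n$ points independently and uniformly between $1$ and $2$. The result
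is always a metric. Fix $k$ of the points and define the matrix $G=(\gamma_{ij})_{i,j<k}$ by (\ref{gram}).
If $\rho=\sum\lambda_S\delta_S$ on these points with $\lambda_S\ge0$, we may pass to complements and assume that
no $S$ contains $k$. Then (\ref{cov}) holds, so $G$ is positive semidefinite.

Condition on the diagonal entries $t_j\le2$. The entries above the diagonal become independent, each uniform on
an interval of length $1/2$. Suppose that the leading $j\times j$ block $G_j$ has been revealed and is positive
semidefinite. For $G_{j+1}$ to be positive semidefinite, the vector $(\gamma_{i,j+1})_{i\le j}$ must belong to
$\sqrt2\,G_j^{1/2}B_j$, where $B_j$ is the Euclidean unit ball of $\mathbb R^j$. Hadamard's inequality gives
$\det G_j\le2^j$, and the volume of $B_j$ is at most $(2\pi e/j)^{j/2}$. Hence this event has conditional
probability at most $4^j(2\pi e/j)^{j/2}$. The expected number of embeddable $k$-point subsets is thus at most
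$$
n^k\prod_{j=1}^{k-2}\Bigl(\frac{32\pi e}{j}\Bigr)^{j/2}
=\exp\Bigl(k\ln n-\bigl(\tfrac14+o(1)\bigr)k^2\ln k\Bigr).
$$
This tends to $0$ for $k=\lceil C\ln n/\ln\ln n\rceil$ with any fixed $C>4$, which completes the proof of
Theorem \ref{finite}.

\medskip
We pass to Theorem \ref{infinite}. By a theorem of Bretagnolle, Dacunha-Castelle and Krivine \cite{BDK}
(see also \cite[Section 2]{DW}), a countable metric space embeds isometrically in $L_1[0,1]$ if all its finite
subsets are embeddable. So we need an infinite sequence of distinct points whose initial segments are embeddable.

Take a point $o$ and a sequence of distinct points $x_1,x_2,\dots$. We shall repeatedly pass to a subsequence and
renumber. By the infinite Ramsey theorem for quadruples we may assume that the sequence is monochromatic, so that
all its subsequences are anchored. Let $u_i=\rho(o,x_i)$. As $|\rho(i,j)-u_j|\le u_i$, a diagonal argument lets us
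assume that $\beta_i=\lim_j(\rho(i,j)-u_j)$ exists for every $i$. The numbers $s_i=(u_i+\beta_i)/2$ and
$q_i=(u_i-\beta_i)/2$ are nonnegative, and
\begin{equation}\label{expand}
\rho(i,j)=s_i+s_j+q_j-q_i+e_{ij}\quad(i<j),\qquad\text{where }\lim_{j\to\infty}e_{ij}=0 .
\end{equation}
All these numbers are attached to points or to pairs of points, and do not change when the sequence is thinned.
Choosing the terms one by one, we can make $\sum_{i<j}|e_{ij}|$ finite and as small as we wish. We may also assume
that $(q_i)$ is monotone with limit $q\in[0,\infty]$, and that $s_i\to s\in[0,\infty]$. There are three possibilities.

\medskip
\textbf{Case $s>0$.}

Fix $0<c<s$ and arrange that $s_i\ge c$ for all $i$ and $\sum|e_{ij}|\le c/2$. If $(q_i)$ is nondecreasing,
then (\ref{expand}) is the sum of the embeddable function $|q_i-q_j|$ and a function covered by Lemma \ref{equi}.
Otherwise $r_i=q_i-q$ decreases to $0$, and we thin the sequence until $\sum_j2jr_j\le c/2$. Then
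$$
\rho(i,j)=(s_i-r_i)+(s_j-r_j)+(e_{ij}+2r_j)\qquad(i<j).
$$
Here $\sum_{i<j}|e_{ij}+2r_j|\le c$ and $s_i-r_i\ge3c/4$, so Lemma \ref{equi} applies to every initial segment.

\medskip
\textbf{Case $s=0$, $q=\infty$.}

Arrange that $s_i\le1$, $|e_{ij}|\le1$ and $q_{h+1}-q_h\ge3h+3$. For $i<j<l$ formula (\ref{expand}) gives
$$
T(i,j,l)=s_j+\tfrac12(e_{ij}+e_{jl}-e_{il})\le3 .
$$
So the right side of (\ref{gap}) is at most $3h$, while its left side is at least $q_{h+1}-q_h-3\ge3h$.
All initial segments are embeddable by Lemma \ref{line}.

\medskip
\textbf{Case $s=0$, $q<\infty$.}

Now (\ref{expand}) shows that the sequence is Cauchy. Put $\eps_m=2^{-m-2}$, so that $\sum_{m\ge1}\eps_m=1/4$.
Repeated use of Ramsey's theorem for triples gives infinite sets of indices $M_1\supset M_2\supset\dots$ and closed
intervals $I_1\supset I_2\supset\dots$, with $I_m$ of length $\eps_m$, such that $\alpha(i,j,l)\in I_m$ for all
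$i<j<l$ in $M_m$. Let $\alpha_0\in[0,1]$ be the common point of these intervals. Pass to a subsequence whose $m$-th
index lies in $M_m$. After renumbering,
$$
|\alpha(i,j,l)-\alpha_0|\le\eps_i\qquad(i<j<l).
$$
This property survives further thinning, because the index of a point can only decrease.

If $\alpha_0$ is $0$ or $1$, put $\eta=1/4$. Otherwise put $\eta=\min(\alpha_0,1-\alpha_0)/4$ and discard the
finitely many terms with $\eps_i>2\eta$. Let $z$ be the limit of the sequence in the completion of the space.
Thin the sequence so that $0<\rho(x_{j+1},z)\le\frac\eta3\rho(x_j,z)$ for all $j$. The terms after $x_j$ then form a
set of diameter at most $\frac{2\eta}3\rho(x_j,z)$, at distance at least $\frac23\rho(x_j,z)$ from $x_j$. So the
sequence is $\eta$-lacunary. Its initial segments satisfy condition 1), 2) or 3) of Lemma \ref{lac} according as
$\alpha_0=0$, $\alpha_0=1$ or $0<\alpha_0<1$.

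\medskip
This proves the first assertion of Theorem \ref{infinite}. For the second, give the positive integers the metric
$\rho(i,j)=1+1/\max(i,j)$, $i\ne j$. Suppose that $i\mapsto v_i$ embeds an infinite subset isometrically in $l_1$.
The vectors $v_i$ are bounded, so a subsequence converges coordinatewise to an element of $l_1$. After a translation
and further thinning we may assume that this element is $0$ and that $\|v_j\|\to r$. For a bounded coordinatewise null
sequence, $\|w-v_j\|-\|v_j\|\to\|w\|$ for every $w\in l_1$. Taking $w=v_i$ we get $\|v_i\|=1-r$ for each remaining $i$,
and hence $r=1/2$. But then $\|v_i-v_j\|\le1<\rho(i,j)$, a contradiction.

\begin{rem}
The bounds of Theorem \ref{finite} are still exponentially far apart. The second logarithm in the lower bound comes
from taking a root of the size of the reservoir at each step. We do not know whether this loss can be avoided,
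that is, whether $R_1(n)\ge(\log n)^c$ for some $c>0$ and all large $n$.
\end{rem}

\end{document}
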